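\documentclass[10pt,a4paper,reqno]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb R}
\def\pt{\partial}
\def\del{\nabla}
\def\eps{\varepsilon}
\def\wtd{\widetilde}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\bU{\mathbf U}
\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\Scal{\mathrm{Scal}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

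\begin{document}

\title{Flows of Spin(7)-structures without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove short-time existence and uniqueness for the negative gradient flow of the torsion energy of Spin(7)-structures on complete $8$-manifolds, with no assumption on the curvature. The solution exists for a time comparable to $r^2$ whenever the initial structure has small scale-invariant energy and satisfies an isoperimetric inequality on balls of radius at most $r$. We identify the optimal threshold for the isoperimetric constant in the accompanying smoothing estimate. The result holds for the whole parabolic range of natural second order flows, with arbitrary terms quadratic in the torsion. We also treat collapsed initial data with bounded curvature and torsion, and deduce criteria for finite-time singularities.
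\end{abstract}

\section{Introduction}\label{sec:intro}

A Spin(7)-structure on an $8$-manifold $M$ is a $4$-form $\Phi$ which is pointwise equivalent to the Cayley form. It induces a metric $g$, and its torsion $T$ measures $\del\Phi$. Dwivedi \cite{Dwi24} introduced the negative gradient flow of the energy $E(\Phi)=\frac12\int_M|T|^2\vol$. He proved that on a compact manifold it has a unique solution for some time $\eps(\Phi_0)>0$. In this paper we remove compactness, and we bound the existence time from below by quantities involving neither the curvature nor any derivative of the torsion.

\medskip\noindent
On compact manifolds, short-time existence is also known for the spinor flow \cite{AWW}, for the Ricci-harmonic flow \cite{Dwi26}, and for other structure groups \cite{FFLMS}. Derivative estimates and continuation criteria in terms of
\[
\Lambda=|\Rm|+|\del T|+|T|^2
\]
were proved by Duthie \cite{Dut26} for his class of reasonable flows, which does not contain the gradient flow, and in \cite{FFLMS} for a modified Ricci-harmonic flow. He--Wang \cite{HW} showed that the spinor flow continues while the second derivative of the spinor is bounded. For the $\mathrm G_2$-Laplacian flow on compact manifolds, He--Yan \cite{HY} proved pseudolocality assuming a pointwise torsion bound along the flow.

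\medskip\noindent
We work with the following family. By \cite[\S2]{Dwi24} it contains all the second order invariants which can drive a flow of Spin(7)-structures. The notation is recalled in \S\ref{sec:prelims}; in particular $V=T_8$ is the vector part of the torsion.

\begin{definition}\label{def:flow}
Let $a,b,c,\rho\in\bR$, and let $Q(T)\in S^2\oplus\Lambda^2_7$ be Spin(7)-equivariant and homogeneous quadratic in $T$. The flow
\begin{equation}\label{flow}
\frac{\pt\Phi}{\pt t}=A\diamond\Phi,\qquad A=-a\,\Ric+b\,\cL_Vg+c\Div T+\rho\,\Scal\,g+Q(T) \tag{F}
\end{equation}
is \emph{parabolic} if
\begin{equation}\label{parab}
a>0,\qquad \kappa:=c+\tfrac b4>0,\qquad \alpha:=a-14\rho>0.
\end{equation}
\end{definition}

\noindent
The gradient flow has $(a,b,c,\rho)=(1,2,2,0)$. Since $Q$ is arbitrary, its quadratic term may be taken as in \cite{Dwi24} or symmetrized as in \cite{Dut26}. The Ricci-harmonic flow is also included. We will see that \eqref{parab} is exactly the condition for parabolicity modulo diffeomorphisms.

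\medskip\noindent
Let $\omega$ be the volume of the unit ball of $\bR^8$, and put
\[
\theta_*=\sup\ \lim_{s\to\infty}\frac{\Vol B(x,s)}{\omega s^8},
\]
where the supremum is over all complete non-flat $8$-manifolds with a torsion-free Spin(7)-structure. Anderson's gap lemma \cite[Lemma 3.1]{And} says that a complete Ricci-flat manifold whose asymptotic volume ratio is close enough to $1$ is flat, so $\theta_*<1$. The product of the Eguchi--Hanson space with $\bR^4$ shows that $\theta_*\ge\frac12$.

\begin{definition}\label{def:reg}
Let $1<p\le8$ and $\theta,\delta,r>0$. A complete Spin(7)-structure is \emph{$(p,\theta,\delta)$-regular at scale $r$} if the function $f=(|T|-\delta/r)_+$ satisfies
\begin{equation}\label{morrey}
\int_{B(x,s)}f^p\vol\le\delta^ps^{8-p}\qquad\text{for all }x\in M,\ 0<s\le r,
\end{equation}
and at least one of the following holds.
\begin{itemize}
\item[(I)] $\mathrm{Area}(\pt\Omega)\ge8(\theta\omega)^{1/8}\Vol(\Omega)^{7/8}$ for all $x\in M$ and all smooth domains $\Omega\Subset B(x,r)$.
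\item[(V)] $p>7$, and $\Vol B(x,s)\ge\theta\omega s^8$ for all $x\in M$ and $0<s\le r$.
\end{itemize}
\end{definition}

\noindent
For $p=2$, condition \eqref{morrey} holds when the scale-invariant energy $s^{-6}\int_{B(x,s)}|T|^2$ is at most $\delta^2$. For $p=8$ it holds when $\int_{B(x,r)}|T|^8\le\delta^8$. Our main result is the following.

\medskip\noindent
\textbf{Theorem~\ref{thm:main}.} \emph{Fix a parabolic flow \eqref{flow}, $p\in(1,8]$, $\theta\in(\theta_*,1)$ and $\eps>0$. There are $\delta_0,\tau,C>0$, depending only on these data, with the following property. Let $\Phi_0$ be a smooth complete Spin(7)-structure on $M^8$ such that, for some $r>0$, either}
\begin{itemize}
\item[(i)] \emph{$\Phi_0$ is $(p,\theta,\delta)$-regular at scale $r$ with $\delta\le\delta_0$, or}
\item[(ii)] \emph{$|\Rm|+|T|^2\le r^{-2}$.}
\end{itemize}
\emph{Then \eqref{flow} has a smooth complete solution on $M\times[0,\tau r^2]$ with $\Phi(0)=\Phi_0$ and $\Lambda\le\eps/t$. Its torsion is at most $C\delta/\sqrt t$ in case \textup{(i)} and $C/r$ in case \textup{(ii)}. Every smooth solution on $M\times[0,t']$, $t'\le\tau r^2$, with initial value $\Phi_0$ and $\sup t(|\pt_t\Phi|+|T|^2)<\infty$ coincides with it.}

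\medskip\noindent
On a compact manifold every $\Phi_0$ satisfies (i) and (ii) for small $r$, and the growth condition is automatic. So the theorem contains that of \cite{Dwi24}, with $\eps(\Phi_0)=\tau r^2$. In (i) the curvature and the torsion may both be unbounded. In (ii) there is no assumption on $\del T$ or on the injectivity radius. The competing solution in the uniqueness statement need not be complete or have bounded curvature. The theorem is false for $\theta=\theta_*$ (Proposition~\ref{prop:sharp}).

\medskip\noindent
For the Ricci flow, case (ii) corresponds to the theorems of Shi \cite{Shi} and Chen--Zhu \cite{CZ}. Case (i) is modelled on Perelman's pseudolocality theorem \cite{Per} and the existence results \cite{He,Cheng} derived from it. Uniqueness under a curvature bound $C/t$ is due to Lee \cite{Lee}; see also \cite{HP}. First order integral conditions relative to a background metric appear in \cite{CL,LL}.

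\medskip\noindent
Our proof uses neither an entropy nor the maximum principle. The key estimate bounds $|T|(x,t)$ by a maximal function of the initial torsion, taken over balls of the evolving metric. It rests on two facts: $T$ solves a parabolic system, and $T$ is equivalent to the exact form $d\Phi$. The estimate makes the distortion of the metric exponentially integrable, and this carries the isoperimetric inequality to blow-up limits. The blow-up arguments follow the pattern of Anderson \cite{And}, and the maximal function arguments adapt those of Hedberg \cite{Hed} and Coifman--Rochberg \cite{CR}. We also use Kotschwar's energy method \cite{Kot} and Hochard's conformal completion \cite{Hoc}.

\medskip\noindent
In \S\ref{sec:prelims} we collect the identities we need. Evolution equations and derivative estimates are derived in \S\ref{sec:flows}. In \S\ref{sec:ste} we solve the flow in bounded geometry, prove a local comparison estimate and the key a priori estimate, and then prove the main theorem. Sharpness and applications are discussed in \S\ref{sec:app}.

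\medskip\noindent
Manifolds are connected. We use orthonormal frames and the sign conventions of \cite{Dwi24}, so $R_{ij}=R_{lijl}$. The symbol $*$ denotes a linear combination of contractions formed with $g$ and $\Phi$. Distances, balls and volumes for $g(t)$ are written $d_t$, $B_t$ and $\Vol_t$. The flow is fixed and parabolic, and all constants may depend on it.

\section{Preliminaries on Spin(7)-structures}\label{sec:prelims}

The facts up to \eqref{var} are taken from \cite{Kar} and \cite[\S\S2--3]{Dwi24}. For a $2$-tensor $S$, the component in $\Lambda^2_7\subset\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{21}$ and the action on $\Phi$ are
\begin{align*}
(S_7)_{ij}&=\tfrac18(S_{ij}-S_{ji}-S_{kl}\Phi_{klij}),\\
(S\diamond\Phi)_{ijkl}&=S_{im}\Phi_{mjkl}+S_{jm}\Phi_{imkl}+S_{km}\Phi_{ijml}+S_{lm}\Phi_{ijkm}.
\end{align*}
We also write $\pi_7S=S_7$. The map $S\mapsto S\diamond\Phi$ has kernel $\Lambda^2_{21}$, and it identifies $S^2\oplus\Lambda^2_7$ with the tangent space to the admissible forms. The torsion $T\in\Lambda^1\otimes\Lambda^2_7$ is defined by $\del_m\Phi=T_m\diamond\Phi$. We set $V_j=T_{i;ji}$ and $(\Div T)_{ij}=\del_mT_{m;ij}$. By Fern\'andez \cite{Fer},
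\begin{equation}\label{fern}
d\Phi=\mathcal D(T)\quad\text{for an equivariant linear isomorphism }\mathcal D\colon\Lambda^1\otimes\Lambda^2_7\to\Lambda^5.
\end{equation}
The Bianchi-type identity and its contractions are
\begin{gather}
\del_kT_{l;ij}-\del_lT_{k;ij}=\pi_7(R_{lkij})+T*T,\label{bianchi}\\
R_{ij}=4\del_iV_j-4\del_kT_{i;jk}+T*T,\qquad \Scal=8\Div V+T*T,\label{ricci}
\end{gather}
where $\pi_7$ acts on the indices $i,j$. If $\pt_t\Phi=A\diamond\Phi$ with $A=h+X\in S^2\oplus\Lambda^2_7$, then $\pt_tg=2h$ and
\begin{equation}\label{var}
\pt_tT_{m;ij}=\pi_7(\del_jh_{im}-\del_ih_{jm})+\del_mX_{ij}+A*T.
\end{equation}
Contracting $m$ with $j$ gives
\begin{equation}\label{varV}
\pt_tV_i=\tfrac14(\del_jh_{ij}-\del_i\tr h)+\del_jX_{ij}+A*T.
\end{equation}

\noindent
The existence of the next relation is noted in \cite[\S2]{Dwi24}. We need the constant.

\begin{lemma}\label{lem:divT}
$\Div T=-8(\del V)_7+T*T$.
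\end{lemma}

\begin{proof}
The anticommutator of matrices in $\Lambda^2_7$ is an equivariant map from $S^2(\mathbf 7)=\mathbf 1\oplus\mathbf{27}$ to $S^2(\mathbf 8)=\mathbf 1\oplus\mathbf{35}$. Schur's lemma and a trace give $JJ'+J'J=-\frac14\langle J,J'\rangle\Id$, where $\langle J,J'\rangle=J_{ij}J'_{ij}$. Hence
\[
J_{ij}T_{i;jk}=-\tfrac14\langle J,T_k\rangle-J_{kl}V_l\qquad(J\in\Lambda^2_7).
\]
Extend $J$ to a section of $\Lambda^2_7$ with $\del J=T*J$ at the given point, and contract the first identity in \eqref{ricci} with $J_{ij}$. This gives $0=8\langle J,\del V\rangle+\langle J,\Div T\rangle+J*T*T$.
\end{proof}

\noindent
Consequently the velocity in \eqref{flow} satisfies $|A|\le C(|\del T|+|T|^2)$ and
\begin{equation}\label{Aform}
A=a(-\Ric+\Div T)+\ell(\del V)+T*T,\qquad \ell(S)=b(S+S^t)+8\rho(\tr S)g+8(a-c)S_7.
\end{equation}

\medskip\noindent
We use Cheeger--Gromov compactness in the following form \cite{CGT,Ham}; see also \cite{Dut26}. Let $(M_k,\Phi_k,x_k)$ be pointed Spin(7)-structures with $\Vol B(x_k,1)$ bounded below. Suppose that $T$, $\Rm$ and each of their covariant derivatives are uniformly bounded on relatively compact balls $B(x_k,R_k)$ with $R_k\to\infty$. Then a subsequence converges smoothly, in the pointed sense, to a complete Spin(7)-structure.

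\section{Parabolic flows of Spin(7)-structures}\label{sec:flows}

\subsection{Evolution of the torsion and the curvature}

Consider an operator $\cA^{ij}\del_i\del_j$ on a tensor bundle, with Spin(7)-invariant coefficients. We call it \emph{coercive} if there is an invariant inner product for which the quadratic form $\sum_{i,j}\langle\!\langle\cA^{ij}w_j,w_i\rangle\!\rangle$ in $(w_1,\dots,w_8)$ is positive definite. A block triangular operator with coercive diagonal blocks is coercive, as one sees by giving the blocks suitable weights.

Put $U=(\del T,\Rm)$. We assign weight $1$ to $T$ and weight $n+2$ to $\del^nU$.

\begin{proposition}\label{prop:evol}
There are coercive operators, defined on the full tensor bundles, such that along \eqref{flow}
\begin{align}
\pt_tT&=\cP^{ij}\del_i\del_jT+\Rm*T+T*\del T+T*T*T,\label{evolT}\\
\pt_t\del^nU&=\cA_n^{ij}\del_i\del_j\del^nU+\cN_n\qquad(n\ge0).\label{evolU}
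\end{align}
Here $\cN_n$ is an equivariant polynomial of weight $n+4$ in $T,U,\dots,\del^{n+1}U$.
\end{proposition}

\begin{proof}
Write $\equiv$ for equality modulo $\Rm*T+T*\del T+T*T*T$. Take the divergence of \eqref{bianchi} and use the second Bianchi identity to get
\[
\Delta T_{m;ij}\equiv\del_m(\Div T)_{ij}+\pi_7(\del_iR_{jm}-\del_jR_{im}).
\]
By \eqref{var}, the first term of \eqref{Aform} therefore contributes $a\Delta T$ to $\pt_tT$. So $\pt_tT\equiv a\Delta T+\Phi*\del^2V$. By \eqref{varV}, the three terms of $\ell(\del V)$ contribute to $\pt_tV$, respectively,
\[
\tfrac b4(\Delta V-\del\Div V),\qquad-14\rho\,\del\Div V,\qquad(a-c)(\del\Div V-\Delta V).
\]
Adding $a\Delta V$ gives
\begin{equation}\label{evolV}
\pt_tV\equiv\kappa\Delta V+(\alpha-\kappa)\del\Div V.
\end{equation}
If $\alpha\ge\kappa$, the quadratic form of this operator is $\kappa|w|^2+(\alpha-\kappa)(\tr w)^2\ge\kappa|w|^2$. If $\alpha<\kappa$, replace $\del_i\del_jV_j$ by $\del_j\del_iV_j$. The form becomes $\kappa|w|^2+(\alpha-\kappa)w_{ij}w_{ji}\ge\alpha|w|^2$.

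Now split the space of $3$-tensors into the summand $\mathbf 8\subset\Lambda^1\otimes\Lambda^2_7$ and its orthogonal complement. The first component of $T$ is identified with $V$, and the projections commute with $\del$ up to torsion terms. The system for $T$ is thus block triangular, with diagonal blocks \eqref{evolV} and $a\Delta$. This proves \eqref{evolT}.

Differentiating gives the equation for $\del T$, with the same leading operator. Since $\pt_tg=-2a\,\Ric+\Phi*\del T+T*T$, the leading part of $\pt_t\Rm$ is $a\Delta\Rm+\Phi*\del^2(\del T)$. So the system for $U$ is again block triangular. Further differentiation gives \eqref{evolU}.
\end{proof}

\subsection{Derivative estimates}

Fix $\eta_0\in(0,1)$ with $e^{-8\eta_0}>\theta_*$. Let $g_E$ be the Euclidean metric, and let $P_s=\{|x|\le s\}\times[-s^2,0]\subset\bR^8\times\bR$.

\begin{lemma}\label{lem:reg}
Let $\Phi$ be a smooth solution on $P_1$ with $e^{-\eta_0}g_E\le g(t)\le e^{\eta_0}g_E$ and $|T|\le K$. Then at $(0,0)$, for all $n\ge0$,
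\[
|\del^nU|\le C(n,K),\qquad|\del^nT|\le C(n,K)\sup_{P_1}|T|.
\]
\end{lemma}

\begin{proof}
Let $\Lambda_4=|T|^2+\sum_{j\le4}|\del^jU|^{2/(j+2)}$. We first prove the estimates with constants depending on $\sup\Lambda_4$.

Pull back to a small ball of definite size by the exponential map of $g(0)$. In these coordinates $g(0)$, and hence $\Phi(0)$, is bounded in $C^4$. The tensors $\del^jA$ are bounded for $j\le4$, so integration in time bounds $\Phi(t)$ and $\pt_t\Phi(t)$ in $C^4$. The operators in Proposition~\ref{prop:evol} are therefore uniformly parabolic, with coefficients Lipschitz in space and time.

The term $\cN_0$ is Lipschitz as well. The interior Schauder estimates for parabolic systems \cite[Ch.~VII]{LSU} then bound $U$ in the parabolic H\"older space $C^{2,1/2}$ on a smaller cylinder. If $U,\dots,\del^{n-1}U$ are bounded in $C^{2,1/2}$, then $\cN_n$ is bounded in $C^{0,1/2}$, so $\del^nU$ is bounded in $C^{2,1/2}$ on a still smaller cylinder. This proves the first estimate. We may now regard \eqref{evolT} and its covariant derivatives as homogeneous linear systems in $T$ and its derivatives, with controlled coefficients. The same induction proves the second estimate.

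It remains to bound $\Lambda_4$ on $P_{1/2}$ in terms of $K$. Let $\varrho=\min\{1-|x|,\sqrt{1+t}\}$, and suppose that $\max\varrho^2\Lambda_4\to\infty$ along a sequence of solutions. Rescale at the maximum points so that $\Lambda_4=1$ there. Then $\Lambda_4\le4$ on backward cylinders whose radii tend to infinity, and $T\to0$. The comparison with $g_E$ is preserved, so balls have volume ratio at least $e^{-8\eta_0}$. By the first part, the final time slices subconverge to a complete torsion-free structure with $\Lambda_4=1$ at the base point. It is not flat and its asymptotic volume ratio exceeds $\theta_*$, a contradiction.
\end{proof}

\noindent
Fix $\eps_0\in(0,1)$ so small that $t\Lambda\le\eps_0$ implies $t|A|\le\frac14$.

\begin{definition}
A smooth solution on $M\times[0,t_1]$ is \emph{tame} if each $g(t)$ is complete and $t\Lambda\le\eps_0$. Its \emph{flow balls} are the sets $D(x,t)=B_t(x,\sqrt t)$.
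\end{definition}

\noindent
For a tame solution and $0<s\le t$,
\begin{equation}\label{distort}
(s/t)^{1/2}g(s)\le g(t)\le(t/s)^{1/2}g(s),\qquad\text{and so}\qquad D(x,s)\subset D(x,t).
\end{equation}
By this and the Rauch comparison theorem, there is a constant $c_0\in(0,\frac12)$ with the following property. On the ball of radius $c_0\sqrt t$ in $T_xM$, the pull-backs of $g(s)$, $(1-c_0^2)t\le s\le t$, by the exponential map of $g(t)$ are within a factor $e^{\eta_0/2}$ of the Euclidean metric. We call this region the \emph{exponential cylinder} at $(x,t)$. Applying Lemma~\ref{lem:reg} there gives
\begin{equation}\label{shi}
|\del^nU|\le C_nt^{-1-n/2},\qquad|\del^nT|(x,t)\le C_nt^{-n/2}\sup_{D(x,t)\times[t/2,t]}|T|.
\end{equation}

\section{Short-time existence and uniqueness}\label{sec:ste}

\subsection{Principal symbols and DeTurck's trick}

A Spin(7)-structure has \emph{bounded geometry} if it is complete, has positive injectivity radius, and $T$ and all $\del^nU$ are bounded. A solution has bounded geometry if this holds uniformly on compact time intervals. We use the following standard consequence of the Schauder theory of parabolic systems; see \cite[Ch.~VII]{LSU}, and \cite{SS} for the theory on non-compact manifolds.

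\begin{theorem}\label{thm:std}
On a tensor bundle associated with a structure of bounded geometry, consider the system
\[
\pt_tu=\mathcal B^{ij}(x,u)\del_i\del_ju+\mathcal F(x,u,\del u),\qquad u(0)=0.
\]
Suppose that $\mathcal B$, $\mathcal F$ and all their derivatives are bounded for $|u|+|\del u|$ small, and that the eigenvalues of $\mathcal B^{ij}(x,0)\xi_i\xi_j$ have real part at least $\lambda|\xi|^2$ for a constant $\lambda>0$. Then for a short time there is a smooth solution, all of whose derivatives are bounded.
\end{theorem}

\begin{proposition}\label{prop:bg}
If $\Phi_0$ has bounded geometry, then \eqref{flow} has a short-time solution of bounded geometry starting at $\Phi_0$.
\end{proposition}

\begin{proof}
Let $W^k=a\,g^{ij}(\Gamma(g)^k_{ij}-\Gamma(g_0)^k_{ij})$ be DeTurck's vector field \cite{DeT}, and consider
\[
\pt_t\Phi=A\diamond\Phi+\cL_W\Phi=(A+\del W+W_mT_m)\diamond\Phi.
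\]
Write $\Phi=(e^u)^*\Phi_0$, where $u$ is a small section of $S^2\oplus\Lambda^2_7$ for $\Phi_0$. This gives a system of the form in Theorem~\ref{thm:std}.

We compute its symbol $\Sigma$ on $(h,X)$. The symbol of $W$ is $a(2h\xi-(\tr h)\xi)$. By \eqref{var}, that of $\Div T$ is $|\xi|^2X-2(\xi\otimes h\xi)_7$. As for the Ricci flow, that of $-a\,\Ric+\frac12\cL_Wg$ is $a|\xi|^2h$. Hence $a(-\Ric+\Div T)+\frac12\cL_Wg+(\del W)_7$ has symbol $a|\xi|^2\Id$, as also observed in \cite{FFLMS}. By \eqref{Aform} and \eqref{varV},
\[
\Sigma=a|\xi|^2\Id+\ell(\xi\otimes v(\cdot)),\qquad v(h,X)=\tfrac14(h\xi-(\tr h)\xi)+X\xi .
\]
Thus $\Sigma=a|\xi|^2$ on $\ker v$. The computation of \eqref{evolV} shows that $v\circ\Sigma=(\kappa|\xi|^2+(\alpha-\kappa)\xi\otimes\xi)\circ v$. Since $v$ is onto, the eigenvalues of $\Sigma$ are $a|\xi|^2$, $\kappa|\xi|^2$ and $\alpha|\xi|^2$, with multiplicities $35$, $7$ and $1$.

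So Theorem~\ref{thm:std} applies. The field $-W$ is bounded and therefore generates diffeomorphisms. Pulling back by them gives a solution of \eqref{flow}.
\end{proof}

\begin{remark}
The eight directions coming from diffeomorphisms lie in $\ker v$. All three eigenvalues therefore survive on the quotient by these directions, where no choice of $W$ affects them. So \eqref{parab} is also necessary for parabolicity modulo diffeomorphisms.
\end{remark}

\subsection{A local comparison estimate}

The next result gives both uniqueness and the control near $t=0$ that we need in order to take limits. For a fixed $n\ge1$ put $\bU=(t^{1/2}T,\ tU,\ t^{3/2}\del U,\dots,t^{1+n/2}\del^nU)$.

\begin{proposition}\label{prop:comp}
Given $K$ and $n$, there is $L_*$ such that the following holds for $L\ge L_*$. Let $\Phi$ be tame on $M\times[0,1]$. Let $\wtd\Phi$ be a smooth solution on $B_1(x_0,2L)\times[0,1]$ with the same initial value there, and with $t(|\wtd A|_{\wtd g}+|\wtd T|_{\wtd g}^2)\le K$. Then at $(x_0,t)$, $0<t\le1$, we have $\frac12g\le\wtd g\le2g$ and
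\[
H:=|\Phi-\wtd\Phi|+|\bU-\wtd\bU|\le L^{-1}t^{n+2}.
\]
\end{proposition}

\begin{proof}
Norms are taken with $g(t)$, and $C$ depends on $K$ and $n$ but not on $L$. On the admissible forms at a point, use the invariant Riemannian metric in which $S\diamond\Phi$ has length $|S|$ for $S\in S^2\oplus\Lambda^2_7$. Let $z$ be the distance from $\Phi$ to $\wtd\Phi$. Then $e^{-2z}g\le\wtd g\le e^{2z}g$ and $|\pt_tz|\le(K+1)/t$. Moreover $z$ is comparable to $|\Phi-\wtd\Phi|$ where $z\le1$. Put
\[
\Theta=\del-\wtd\del,\qquad\zeta=z+\sqrt t\,|\Theta|,\qquad\eta=\eta_0/8,
\]
and fix $\sigma\in[\frac12,1)$ with $(K+1)\log(1/\sigma)\le\eta$.

\medskip\noindent
\emph{Claim.} There is $L_0$ with the following property. If $L\ge L_0$, $\wtd\Phi$ is defined on $B_1(x,L)\times[0,1]$, and $\zeta<\eta$ on $B_1(x,L)\times[0,\sigma]$, then $H(x,t)\le L^{-1}t^{n+2}$ for all $t$, and $\zeta(x,1)<\eta$.

\medskip
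Under these assumptions $z\le2\eta$ on $B_1(x,L)\times[0,1]$. So Lemma~\ref{lem:reg} applies to $\wtd\Phi$ on the exponential cylinders of $\Phi$ at the points of $\Omega=B_1(x,L-1)\times(0,1]$. It gives $|\wtd\del^j\wtd U|\le C_jt^{-1-j/2}$ on $\Omega$. The time derivative of the connection is $t^{-3/2}$ times a smooth function of $(\Phi,\bU)$. Hence on $\Omega$
\begin{equation}\label{Theta}
H\le C,\qquad|\pt_t\Theta|\le Ct^{-3/2}H.
\end{equation}
Integrating from time $\sigma$ shows that $\sqrt t\,|\Theta|\le C$ on all of $\Omega$. It follows that $|\del H|\le Ct^{-1/2}$ there.

By Proposition~\ref{prop:evol},
\[
\pt_t\bU=\del_i(\cA^{ij}\del_j\bU)+t^{-1}\cN(\Phi,\bU,\sqrt t\,\del\bU),
\]
with $\cA$ coercive and $\cN$ smooth. Let $Y=(\Phi-\wtd\Phi,\sqrt t\,\Theta)$ and $Z=\bU-\wtd\bU$. Subtracting the two equations gives
\[
\pt_tZ=\del_i(\cA^{ij}\del_jZ+G^i)+G^0,\qquad G^i=\cA^{ij}\del_j\wtd\bU-\wtd\cA^{ij}\wtd\del_j\wtd\bU\quad(1\le i\le8),
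\]
where
\[
|G^i|\le Ct^{-1/2}|Y|,\qquad|G^0|+|\pt_tY|\le Ct^{-1}(|Y|+|Z|)+Ct^{-1/2}|\del Z|.
\]

We use an energy as in \cite{Kot}, localized by a high power of a cut-off function as in the maximum principle of \cite{LT}. Let $L\ge8$, $v_1=\Vol_1B_1(x,1)$ and $\chi=\min\{1,(2-4d_1(x,\cdot)/L)_+\}$. By \eqref{distort}, $|d\chi|\le4L^{-1}t^{-1/4}$. Set
\[
\cE(t)=\frac1{v_1}\int\chi^{2L}\big(|Y|^2+\langle\!\langle Z,Z\rangle\!\rangle\big)\vol_t.
\]
The space and time derivatives of the inner product are $O(t^{-1/2})$ and $O(t^{-1})$. Integrate by parts, and absorb all terms containing $\del Z$ by coercivity. This gives
\[
\cE'\le\frac Ct\cE+\frac{C}{v_1\sqrt t}\int\chi^{2L-2}|Z|^2\vol_t\le\frac Ct\cE+Ct^{-3/4}\cE^{1-1/L}.
\]
The second step uses H\"older's inequality, $|Z|\le C$, and $\Vol_tB_1(x,L)\le t^{-2}e^{CL}v_1$. The last bound follows from \eqref{distort} and the Bishop--Gromov inequality at time $1$.

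For large $L$ we have $C/L\le\frac18$, so $(t^{-1/8}\cE^{1/L})'\le CL^{-1}t^{-7/8}$ wherever $\cE>0$. The equation determines all time derivatives at $t=0$ from the initial value, so $\cE$ vanishes to infinite order at $t=0$. Therefore
\[
\cE(t)\le(CL^{-1}t^{1/4})^L .
\]

Let $H_0=H(x,t)$. The bounds on $H$ and $\del H$ give $H\ge H_0/2$ on $B_t(x,H_0\sqrt t/C)\subset B_1(x,1)$. This ball contains $B_1(x,H_0t^{3/4}/C)$, so its $g(t)$-volume is at least $C^{-1}t^8H_0^8v_1$. Hence $t^8H_0^{10}\le C\cE(t)$, which gives $H_0\le L^{-1}t^{n+2}$ for large $L$. Integrating \eqref{Theta} and using \eqref{distort}, we get
\[
|\Theta(x,1)|\le CL^{-1}\int_0^1t^{-3/4}\,t^{-3/2}\,t^{3}\,dt\le C/L .
\]
So $\zeta(x,1)\le C/L<\eta$ for large $L$. This proves the claim.

\medskip
Put $L_1=L_0/(1-\sigma^{1/4})$ and let $L\ge L_*:=L_1+1$. Suppose that $\zeta(y_0,s_0)\ge\eta$ for some $y_0\in B_1(x_0,L)$. Apply the claim with $L_0$, after rescaling $s_0$ to $1$. It produces a point $(y_1,s_1)$ with
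\[
\zeta(y_1,s_1)\ge\eta,\qquad s_1\le\sigma s_0,\qquad y_1\in B_{s_0}(y_0,L_0\sqrt{s_0})\subset B_1(y_0,L_0s_0^{1/4}).
\]
We can repeat this indefinitely, since all the balls involved lie in $B_1(x_0,L+L_1)\Subset B_1(x_0,2L)$. The resulting points converge to a point at time $0$. This is impossible, because $\zeta$ is continuous and vanishes at $t=0$. Thus $\zeta<\eta$ on $B_1(x_0,L)\times[0,1]$, and the claim at $x_0$ completes the proof.
\end{proof}

\subsection{An a priori estimate for the torsion}

Fix $p$, $\theta>\theta_*$ and $\eps\le\eps_0$. Until Proposition~\ref{prop:apriori}, $\Phi(t)$ is a solution of bounded geometry whose initial value is $(p,\theta,\delta)$-regular at scale $r$, and $f$ is the function of Definition~\ref{def:reg} at time $0$. The constants $C$ do not depend on the solution.

\begin{definition}
A time $t>0$ is \emph{good} if for all $x\in M$ and $s\in\{0,t\}$,
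\[
t\Lambda(x,t)\le\eps,\qquad\tfrac12\omega t^4\le\Vol_sD(x,t)\le2\omega t^4,\qquad D(x,t)\subset B_0(x,2\sqrt t).
\]
\end{definition}

\noindent
All sufficiently small times are good, by bounded geometry. Suppose that every time in $(0,t_1]$ is good, where $t_1\le r^2/4$. We record two covering properties for $t\le t_1$.

\begin{itemize}
\item[(C1)] The ball $B_t(x,R\sqrt t)$ is covered by $C(R)$ flow balls $D(y,t)$ with centres in it. In particular its $g(0)$-volume is at most $C(R)t^4$.
\item[(C2)] If a time $s(y)\in(0,t]$ is assigned to each point of a set $S\subset M$, then there are countably many disjoint balls $D(y_i,s_i)$, with $y_i\in S$ and $s_i=s(y_i)$, such that $S\subset\bigcup_iB_{s_i}(y_i,3\sqrt{s_i})$.
\end{itemize}
The first follows from Bishop--Gromov. For the second, Vitali's selection gives a disjoint family such that each $D(y,s(y))$ meets some $D(y_i,s_i)$ with $s(y)\le2s_i$. By \eqref{distort}, a common point is within $g(s_i)$-distance $2\sqrt{s_i}$ of $y$.

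For $0<t\le t_1$ define
\[
\mu(x,t)=\Big(t^{-4}\int_{D(x,t)}f^p\vol_0\Big)^{1/p},\qquad m(x,t)=\frac{\delta}{\sqrt{t_1}}+\sup_{t\le s\le t_1}\mu(x,s).
\]
Let $m(x,0)=\sup_{t>0}m(x,t)$ and $q=(1+p)/2\in(1,p)$.

\begin{lemma}\label{lem:max}
For $0<s\le t\le t_1$:
\begin{enumerate}
\item $m(x,t)\le C\delta/\sqrt t$, and $m(x,t)\le m(x,s)\le(t/s)^4m(x,t)$.
\item $m(y,t)\le C(1+d_t(x,y)/\sqrt t)^{16}\,m(x,t)$.
\item $\int_{D(x,t)}|T(0)|^p\vol_0\le Ct^4m(x,t)^p$, and $\int_{D(x,t)}m(\cdot,0)^q\vol_0\le Ct^4m(x,t)^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (1) follows from $D(x,s)\subset B_0(x,2\sqrt s)$ and \eqref{morrey}. The second follows because the flow balls are nested.

For (2), let $R=1+d_t(x,y)/\sqrt t$ and $t\le t'\le t_1$. If $16R^4t'\le t_1$, then \eqref{distort} gives $D(y,t')\subset B_{t'}(x,2R\sqrt{t'})\subset D(x,16R^4t')$. Hence $\mu(y,t')\le CR^{16}m(x,t)$. Otherwise $\mu(y,t')\le C\delta/\sqrt{t'}\le CR^2\delta/\sqrt{t_1}\le CR^2m(x,t)$.

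The first bound in (3) holds because $|T(0)|\le f+\delta/\sqrt{t_1}$. For the second, let $\mu^*=\sup_{s\le t}\mu(\cdot,s)$. By (2), $m(\cdot,0)\le Cm(x,t)+\mu^*$ on $D(x,t)$. Apply (C2) to $S=D(x,t)\cap\{\mu^*>\lambda\}$, choosing $s(y)$ with $\mu(y,s(y))>\lambda$. By (C1) and (2),
\[
\Vol_0S\le C\sum_is_i^4\le C\lambda^{-p}\int_{B_t(x,2\sqrt t)}f^p\vol_0\le Ct^4\big(m(x,t)/\lambda\big)^p .
\]
Also $\Vol_0S\le Ct^4$. Integrate these bounds against $\lambda^{q-1}d\lambda$, using $q<p$.
\end{proof}

\begin{lemma}\label{lem:key}
The following holds for all sufficiently large integers $k$, depending only on $p,\theta,\eps$ and the flow. Suppose that $\delta\le k^{-2}$, that $t_1\le k^{-2}r^2$, and that every time in $(0,t_1]$ is good. If $t\le t_1$ and $|T|\le km$ on $M\times(0,t]$, then for all $x\in M$ and $s\in\{0,t\}$,
\begin{gather}
|T|(x,t)\le\tfrac k2\,m(x,t),\label{imp1}\\
t\Lambda(x,t)\le\tfrac\eps2,\qquad B_t(x,1.01\sqrt t)\subset B_0(x,2\sqrt t),\label{imp2}\\
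\tfrac34\omega t^4\le\Vol_sB_t(x,0.99\sqrt t)\le\Vol_sB_t(x,1.01\sqrt t)\le\tfrac32\omega t^4.\label{imp3}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that for a sequence $k\to\infty$ there are solutions for which the conclusion fails at points $(x_k,t_k)$. Rescale so that $t_k=1$; then $r\ge k$. We mostly omit the index $k$ and pass to subsequences freely.

\medskip\noindent
\emph{Step 1: distortion of the metric.} By \eqref{shi} and Lemma~\ref{lem:max}, for $t\le1$,
\begin{equation}\label{Tm}
|\del^nT|\le C_nt^{-n/2}km\le C_nk^{-1}t^{-(n+1)/2},\qquad|A|\le Ct^{-1/2}km .
\end{equation}
Put $w=k^2m(\cdot,0)$, $F_t=\int_0^t|A|\,ds$ and $F=F_1$. Then $|A|\le Ck^{-1}t^{-1/2}\min\{w,t^{-1/2}\}$, and integration gives
\begin{equation}\label{F}
F_t\le\frac Ck\log(1+\sqrt t\,w).
\end{equation}
Any two of the metrics $g(s)$, $0\le s\le1$, agree up to a factor $e^{2F}$, and their volume forms agree up to a factor $e^{8F}$. By Lemma~\ref{lem:max},
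\begin{equation}\label{w}
\|w\|_{L^q(D(y,1),\vol_0)}\le Ck^2m(y,1)\le C .
\end{equation}
We have $(1+w)^\gamma-1\le\gamma w$ for $0\le\gamma\le1$. So for each fixed $N$, all large $k$ and all $y$,
\begin{equation}\label{exp}
\int_{D(y,1)}(e^{NF}-1)\vol_s\le\int_{D(y,1)}(e^{(N+8)F}-1)\vol_0\le\frac{C_N}k\qquad(s=0,1).
\end{equation}

\medskip\noindent
\emph{Step 2: the limit.} The time $1$ is good. So by \eqref{shi} and \eqref{Tm}, $(M,\Phi(1),x_k)$ converges to a complete torsion-free structure $(M_\infty,\Phi_\infty,x_\infty)$. We transfer all objects to $M_\infty$ by the convergence maps. By \eqref{Tm}, $\Phi(t)\to\Phi_\infty$ smoothly on compact subsets of $M_\infty\times(0,1]$. By \eqref{exp}, $e^F\to1$ in $L^N_{\mathrm{loc}}$ for every $N$. In particular
\begin{equation}\label{volconv}
\Vol_sB_1(x_k,R)\to\Vol B(x_\infty,R)\qquad(s=0,1).
\end{equation}
The functions $d_0(x_k,\cdot)$ vanish at the base point and have $g(1)$-gradient at most $e^F$. By Morrey's embedding of $W^{1,9}$, they converge locally uniformly to a $1$-Lipschitz function. Hence for every $R$,
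\begin{equation}\label{incl}
B_1(x_k,R)\subset B_0(x_k,R+o(1)).
\end{equation}

\medskip\noindent
\emph{Step 3: the limit is $\bR^8$.} We show that $\Vol B(x_\infty,R)\ge\theta\omega R^8$ for all $R$.

Assume (I). By the coarea formula, it is equivalent to the inequality $\|du\|_{1}\ge8(\theta\omega)^{1/8}\|u\|_{8/7}$ for $g(0)$, for $u$ compactly supported in an $r$-ball. By \eqref{incl}, this applies to any fixed $u\in C_c^\infty(M_\infty)$ when $k$ is large. Since $e^{9F}\to1$ in $L^1_{\mathrm{loc}}$, the inequality passes to $M_\infty$. Apply it to cut-off functions of the distance. We find that $v(R)=\Vol B(x_\infty,R)$ satisfies $v'\ge8(\theta\omega)^{1/8}v^{7/8}$ almost everywhere, which gives the volume bound.

Assume (V) instead. As $p>7$, we can choose $\gamma\in(0,\frac12)$ with $\nu:=4-\frac p2+p\gamma<\frac12$. Let $S$ be the set of $y\in B_1(x_k,R)$ such that $k^2\mu(y,s)>k^{1/2}s^{\gamma-1/2}$ for some $s\le1$. On $B_1(x_k,R)\setminus S$ we have $k^2m(\cdot,s)\le Ck^{1/2}s^{\gamma-1/2}$, so $F\le Ck^{-1/2}$ there by \eqref{Tm}. The cover of $S$ given by (C2) satisfies
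\[
k^{p/2}\sum_is_i^\nu\le k^{2p}\int_{B_1(x_k,R+1)}f^p\vol_0\le C(R).
\]
Since $t|A|\le C/k$, the ball $B_{s_i}(y_i,3\sqrt{s_i})$ has $g(1)$-diameter at most $6s_i^{1/2-C/k}$, which is at most $6s_i^\nu$ for large $k$. So the image of $S$ under $d_1(x_k,\cdot)$ has measure $o(1)$.

Along any curve from $x_k$ leaving $B_1(x_k,R)$, the function $d_1(x_k,\cdot)$ takes every value in $[0,R)$. The part of the curve in $B_1(x_k,R)\setminus S$ therefore has $g(1)$-length at least $R-o(1)$, and hence also $g(0)$-length at least $R-o(1)$. Thus $B_0(x_k,R-o(1))\subset B_1(x_k,R)$. The volume bound now follows from (V) and \eqref{volconv}.

In both cases $M_\infty$ is flat, because $\theta>\theta_*$. Having Euclidean volume growth, it is $\bR^8$. Together with \eqref{volconv} and \eqref{incl}, this proves \eqref{imp2} and \eqref{imp3} for large $k$.

\medskip\noindent
\emph{Step 4: the normalized torsion vanishes.} Take $x_\infty=0$, and let $\lambda_k=km(x_k,1)$. By \eqref{Tm} and Lemma~\ref{lem:max},
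\[
\lambda_k^{-1}|\del^nT|(y,t)\le C_nt^{-4-n/2}(1+d_1(x_k,y))^{16}.
\]
By \eqref{evolT}, $\lambda_k^{-1}T$ therefore converges on $\bR^8\times(0,1]$ to a solution $\hat T$ of the constant coefficient system $\pt_t\hat T=\cP^{ij}\pt_i\pt_j\hat T$. The limit takes values in $\Lambda^1\otimes\Lambda^2_7$ and satisfies the same polynomial bounds.

Let $\beta$ be a smooth $3$-form supported in $B(y,\frac12)\subset\bR^8$. For large $k$ its support lies in $D(y,1)$. By Stokes' theorem,
\[
\int d\Phi(t)\wedge\beta=\int d\Phi(0)\wedge\beta-\int(\Phi(t)-\Phi(0))\wedge d\beta .
\]
Measure all forms on the right with $g(0)$, and note that $|\Phi(t)-\Phi(0)|_{g(0)}\le Ce^{4F}F_t$. We obtain
\[
\Big|\int d\Phi(t)\wedge\beta\Big|\le C\|\beta\|_{C^1}\int_{D(y,1)}e^{8F}\big(|T(0)|+F_t\big)\vol_0\le C\|\beta\|_{C^1}(1+k\sqrt t)\,m(y,1).
\]
The last step uses H\"older's inequality, \eqref{exp}, Lemma~\ref{lem:max}(3), and $F_t\le Ck^{-1}\sqrt t\,w$ together with \eqref{w}. Divide by $\lambda_k$ and let $k\to\infty$. By \eqref{fern} and Lemma~\ref{lem:max}(2),
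\[
\Big|\int\mathcal D(\hat T(t))\wedge\beta\Big|\le C\sqrt t\,(1+|y|)^{16}\|\beta\|_{C^1}.
\]
Since $\mathcal D$ is injective, a partition of unity gives $|\int\langle\hat T(t),\psi\rangle|\le C\sqrt t\,\|\psi\|$ for all Schwartz tensor fields $\psi$, where $\|\cdot\|$ is a fixed Schwartz norm.

Given a Schwartz field $\psi(1)$, solve the adjoint system backwards in time by the Fourier transform. By coercivity, $\psi(t)$ stays bounded in the Schwartz space for $0\le t\le1$. The integral $\int\langle\hat T(t),\psi(t)\rangle$ is independent of $t$, and it tends to $0$ as $t\to0$. Hence $\hat T(1)=0$. So $|T|(x_k,1)=o(\lambda_k)$, and \eqref{imp1} also holds for large $k$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:apriori}
Let $k$ be large, depending only on $p,\theta,\eps$ and the flow. Let $\Phi_0$ have bounded geometry. Suppose that it is $(p,\theta,\delta)$-regular at scale $r$ with $\delta\le k^{-2}$, or that it satisfies $|\Rm|+|T|^2\le r^{-2}$. Then there is a solution of bounded geometry on $[0,k^{-4}r^2]$ starting at $\Phi_0$, with $t\Lambda\le\eps$. In the first case all positive times are good and $|T|\le Ck\delta/\sqrt t$. In the second case $|T|\le k/r$ and $g(t)\ge\frac14g(0)$.
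\end{proposition}

\begin{proof}
It suffices to prove the estimates for a solution of bounded geometry on $[0,t_2]$ with $t_2\le k^{-4}r^2$. Indeed, by \eqref{distort} and \eqref{shi}, a solution satisfying them on a half-open interval extends to the endpoint with bounded geometry, and Proposition~\ref{prop:bg} continues it.

Consider the first case, and suppose that all times in $(0,t_1]$ are good. By Lemma~\ref{lem:max}(1), bounded geometry and $m\ge\delta/\sqrt{t_1}$, the function $t\mapsto\sup_{M\times(0,t]}|T|/m$ is continuous. Since $\omega>2$, we have $m(x,t)\ge\inf_{D(x,t)}|T(0)|$. As $|T|$ is uniformly continuous, the function is at most $2$ for small $t$. By \eqref{imp1} it never reaches $k$.

Hence $|T|\le km\le Ck\delta/\sqrt t$ on $(0,t_1]$, and \eqref{imp2} and \eqref{imp3} hold at $t_1$. By bounded geometry, the times in an interval beyond $t_1$ are then good. The length of this interval is uniform for $t_1$ bounded away from $0$. So all of $(0,t_2]$ is good.

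In the second case, suppose that the bounds $t\Lambda\le\eps$ and $|T|\le k/r$ fail for a sequence $k\to\infty$. Rescale so that $1$ is the first time at which $\sup t\Lambda=\eps$ or $\sup|T|=k/r$. Then $r\ge k^2$. Choose $x_k$ with $\Lambda(x_k,1)\ge\eps/2$ or $|T|(x_k,1)\ge k/(2r)$.

By \eqref{shi}, the estimate \eqref{Tm} holds with $m\equiv1/r$. Hence $F_t\le C\sqrt t\,k/r\le C/k$. Pull back by the $g(0)$-exponential map at $x_k$, on the ball of radius $k^2$. By Rauch's theorem $g(0)$ converges locally uniformly to $g_E$, and so do all the $g(t)$. The smooth pointed limit is therefore $\bR^8$, and $\Lambda(x_k,1)\to0$. Step 4 above, with $m\equiv1/r$ and $F$ bounded, gives $|T|(x_k,1)=o(k/r)$. This is a contradiction. Finally, the bound $F_t\le C/k$ gives $g(t)\ge\frac14g(0)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
Fix a parabolic flow \eqref{flow}, $p\in(1,8]$, $\theta\in(\theta_*,1)$ and $\eps>0$. There are $\delta_0,\tau,C>0$, depending only on these data, with the following property. Let $\Phi_0$ be a smooth complete Spin(7)-structure on $M^8$. Suppose that either \textup{(i)} it is $(p,\theta,\delta)$-regular at scale $r$ with $\delta\le\delta_0$, or \textup{(ii)} it satisfies $|\Rm|+|T|^2\le r^{-2}$.

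Then \eqref{flow} has a smooth complete solution on $M\times[0,\tau r^2]$ with $\Phi(0)=\Phi_0$ and $\Lambda\le\eps/t$. Its torsion is at most $C\delta/\sqrt t$ in case \textup{(i)} and $C/r$ in case \textup{(ii)}. Every smooth solution on $M\times[0,t']$, $t'\le\tau r^2$, with initial value $\Phi_0$ and $\sup t(|\pt_t\Phi|+|T|^2)<\infty$ coincides with it.
\end{theorem}

\begin{proof}
We may assume $\eps\le\eps_0$ and $r=1$. The solution we construct is then tame. So uniqueness follows from Proposition~\ref{prop:comp}, by rescaling $t'$ to $1$ and letting $L\to\infty$. For compact $M$, existence is Proposition~\ref{prop:apriori}. Assume that $M$ is not compact.

\medskip\noindent
\emph{Approximation.} Choose a smooth proper function $\varrho\ge0$ with bounded gradient. In case (ii) choose it with bounded Hessian too, which is possible on any complete manifold of bounded curvature \cite{Tam}. Fix a smooth non-increasing function $\psi$ with $\psi(s)=1$ for $s\le\frac13$ and $\psi(s)=1-s$ for $s\ge\frac23$. For large regular values $R$ of $\varrho$, let $M_R$ be the component of $\{\varrho<R\}$ containing a fixed point, and put
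\[
\phi=\psi(\varrho/R),\qquad\Phi_R=\phi^{-4}\Phi_0,\qquad g_R=\phi^{-2}g_0\ge g_0 .
\]
The function $\phi$ is a defining function for the compact boundary of $M_R$. So $\Phi_R$ is conformally compact. It has bounded geometry, as one sees by rescaling coordinate balls around $x$ of radius comparable to $\phi(x)$. Below, $o(1)$ refers to $R\to\infty$ and is uniform on $M_R$. We have $|d\phi|_{g_0}=o(1)$, and the conformal change formulas give
\[
|T_R|_{g_R}\le\phi|T|+C|d\phi|,\qquad|\Rm_R|_{g_R}\le\phi^2|\Rm|+C\phi|\del^2\phi|+C|d\phi|^2 .
\]
In case (ii), $\Phi_R$ therefore satisfies (ii) at scale $\frac12$ for large $R$.

In case (i), note that $|d\log\phi|_{g_R}=|d\phi|_{g_0}$. Hence $\phi=(1+o(1))\phi(x)$ on $B_{g_R}(x,1)$, and for $s\le\frac12$,
\[
B_{g_0}\big(x,(1-o(1))\phi(x)s\big)\subset B_{g_R}(x,s)\subset B_{g_0}\big(x,(1+o(1))\phi(x)s\big)\subset B_{g_0}(x,1).
\]
By scale invariance, (I) or (V) holds for $g_R$ at scale $\frac12$, with constant $\theta'=(\theta+\theta_*)/2$. For large $R$ we also have $(|T_R|-4\delta)_+\le\phi f$, and
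\[
\int_{B_{g_R}(x,s)}(\phi f)^p\vol_{g_R}=\int_{B_{g_R}(x,s)}\phi^{p-8}f^p\vol_{g_0}\le(1+o(1))\,\delta^ps^{8-p}.
\]
So $\Phi_R$ is $(p,\theta',2\delta)$-regular at scale $\frac12$.

Take $k$ from Proposition~\ref{prop:apriori} for $\theta'$, and set $\delta_0=\frac12k^{-2}$ and $\tau=\frac14k^{-4}$. We obtain tame solutions $\Phi_R(t)$ on $M_R\times[0,\tau]$ satisfying the required estimates. In both cases
\begin{equation}\label{complete}
B_{g_R(t)}(x,\sqrt t)\subset B_{g_0}(x,2\sqrt t).
\end{equation}

\medskip\noindent
\emph{Convergence.} Fix a compact set $\Omega\subset M$ and $n\ge1$. Choose $R_0$ and a neighbourhood $\Omega'$ of $\Omega$ on which $\Phi_R(0)=\Phi_0$ for all $R\ge R_0$. Let $L_*$ be given by Proposition~\ref{prop:comp} with $K=2$. Choose $t_0>0$ so small that $B_{g_{R_0}(t_0)}(x,2L_*\sqrt{t_0})\subset\Omega'$ for all $x\in\Omega$.

Rescale $t_0$ to $1$, and apply that proposition to $\Phi_{R_0}$ and $\Phi_R$. It shows that on $\Omega\times[0,t_0]$ the metrics $g_R(t)$ are uniformly equivalent to $g_0$, and that $T_R,U_R,\dots,\del^nU_R$ are bounded independently of $R$. On $\Omega\times[t_0,\tau]$ the same follows from \eqref{distort} and \eqref{shi}.

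Integrating \eqref{flow} in time now bounds all derivatives of $\Phi_R$ in fixed coordinates, locally uniformly on $M\times[0,\tau]$. A subsequence converges smoothly to a solution with initial value $\Phi_0$, and the estimates pass to the limit. By \eqref{complete}, every $g(t)$-ball of radius $\sqrt t$ is relatively compact. So $g(t)$ is complete.
\end{proof}

\section{Sharpness and applications}\label{sec:app}

\begin{proposition}\label{prop:sharp}
For every parabolic flow, Theorem~\ref{thm:main} becomes false under either of the following changes.
\begin{enumerate}
\item One takes $\theta\le\theta_*$, with either \textup{(I)} or \textup{(V)}.
\item One multiplies the right side of \eqref{morrey} by $(r/s)^\gamma$, where $0<\gamma\le8-p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We first show that the supremum $\theta_*$ is attained. Take complete non-flat torsion-free structures with asymptotic volume ratios $\theta_j\to\theta_*$. On each of them maximize $(R_j-d(o_j,\cdot))^2|\Rm|$ over a ball $B(o_j,R_j)$ so large that the maximum exceeds $j$. Rescale so that $|\Rm|=1$ at the maximum point. Then $|\Rm|\le4$ on the ball of radius $\sqrt j/2$ about it. The metrics are Ricci-flat, so the derivatives of the curvature are bounded in the interior, and all volume ratios are at least $\theta_j$. A limit $\Phi_*$ is complete, torsion-free and non-flat, with asymptotic volume ratio $\theta_*$.

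At every scale, $\Phi_*$ satisfies the volume bound in (V) with $\theta=\theta_*$, by Bishop--Gromov. It also satisfies (I). Indeed, by \cite{Bre}, that inequality holds on any complete manifold with $\Ric\ge0$ and asymptotic volume ratio $\theta$. By Proposition~\ref{prop:comp}, any tame solution starting at $\Phi_*$ is stationary. The theorem would therefore give $|\Rm|\le\eps_0/(\tau r^2)$ for all $r$, which is false.

(2) Take a structure on $\bR^8$ which induces $g_E$ and is constant outside the unit ball, but is not constant. Then $\int_{B(x,s)}|T|^p\le C\min\{s^8,1\}$. For any $\delta$, the weakened hypothesis holds for all large $r$. So for every $\eps\le\eps_0$ we would obtain a complete solution on $[0,1]$ with $t\Lambda\le\eps$. These solutions coincide by Proposition~\ref{prop:comp}. Hence $T\equiv0$, a contradiction.
\end{proof}

\noindent
On a compact manifold, we may restart the flow at any time and apply Theorem~\ref{thm:main}. This gives the following criteria, neither of which involves $\del T$.

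\begin{corollary}
Let $M$ be compact, and let $\Phi(t)$ be a solution with maximal time $t_*<\infty$. For every $t<t_*$,
\[
\max_M\big(|\Rm|+|T|^2\big)(t)>\frac{\tau}{t_*-t},
\]
and $\Phi(t)$ is not $(p,\theta,\delta_0)$-regular at scale $r=\sqrt{(t_*-t)/\tau}$. In particular, taking $p=8$, some ball of radius $s\le r$ at time $t$ has $\int|T|^8>\delta_0^8$ or has volume less than $\theta\omega s^8$. \qed
\end{corollary}

\noindent
The smoothing estimate also detects torsion-free structures without a curvature assumption.

\begin{corollary}
Given $p\in(1,8]$, $\theta\in(\theta_*,1)$ and $v>0$, there is $\delta>0$ with the following property. If $(M,\Phi_0)$ is compact, $(p,\theta,\delta)$-regular at scale $r$, and of volume at most $vr^8$, then $\Phi_0$ is homotopic to a torsion-free Spin(7)-structure.
\end{corollary}

\begin{proof}
Take counterexamples with $r=1$ and $\delta\to0$, and run the gradient flow to the good time $t=k^{-4}$ of Proposition~\ref{prop:apriori}. There are at most $2v/(\omega t^4)$ disjoint flow balls $D(x,t)$, so the diameters at time $t$ are bounded. By \eqref{shi} and $|T|\le Ck\delta/\sqrt t$, a subsequence converges smoothly, up to diffeomorphisms, to a compact torsion-free structure. Admissible forms close to the limit are homotopic to it, a contradiction.
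\end{proof}

\begin{remark}
Some growth condition is needed for uniqueness in the family \eqref{flow}. Let $\Phi_E$ be the Cayley form on $\bR^8$, and let $J\in\Lambda^2_7$ be constant and non-zero. Then $(e^{uJ})^*\Phi_E$ induces $g_E$, and it solves $\pt_t\Phi=(-\Ric+\Div T)\diamond\Phi$ whenever $\pt_tu=\Delta u$. Tychonoff's solution of the heat equation thus gives a second complete solution starting at $\Phi_E$.

We do not know whether the growth condition can be replaced by completeness for the gradient flow itself, or whether Theorem~\ref{thm:main} holds for $p=1$. Note also that the examples in Proposition~\ref{prop:sharp} violate the smoothing estimate; they do not show that the existence time degenerates.
\end{remark}

\end{document}
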